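\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{On Dehn functions of two periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigorchuk and Ivanov bounded the Dehn functions of Lysenok's presentation of
the first Grigorchuk group by $Cx^2\log_2x$, and those of the standard
presentations of free Burnside groups of large exponent by constant multiples
of $x^{19/12}$. We give simpler proofs of both theorems, which yield the smaller
bounds $Cx^2$ and $x^{14/9}$. The first proof works directly with the defining
relators and uses no earlier result about the group. The second uses the same
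facts about reduced diagrams as the original proof, but needs no division into
cases. We also show that the quadratic bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Consider a group presentation
\begin{equation}\label{pres}
\langle\,\A\ \|\ \R\,\rangle ,
\end{equation}
in which the alphabet $\A$ is finite and the set $\R$ of relators may be
infinite. Write $F$ for the free group on $\A$ and $N$ for the normal closure of
$\R$ in $F$. For $W\in N$ and $j=0,1,2$, let $L_j(W)$ be the least number of
$j$-cells in a van Kampen diagram with boundary label $W$. Following Grigorchuk
and Ivanov \cite{GI}, the \emph{Dehn $j$-function} of \eqref{pres} is
\[
f_j(x)=\max\{\,L_j(W)\mid W\in N,\ |W|\le x\,\}.
\]
Thus $f_2$ is the ordinary Dehn function.

We shall estimate all three functions through one quantity. Give each relator
$R$ an integer weight $\mu(R)\ge|R|$. The \emph{cost} $\|W\|$ of $W\in N$ is the
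minimum of $\sum_k\mu(R_k)$ over all equalities
$W=\prod_kX_kR_k^{\pm1}X_k^{-1}$ in $F$ with $R_k\in\R$. Cost is subadditive and
is invariant under conjugation and inversion. The proof of van Kampen's lemma
\cite[Section V.1]{LS} gives a diagram for $W$ whose faces have total perimeter
at most $\|W\|$. Counting its edges, vertices and faces, we get
\begin{equation}\label{cost}
L_1(W)\le\frac{|W|+\|W\|}2,\qquad L_0(W)\le L_1(W)+1,\qquad
L_2(W)\le\frac{\|W\|}{\min_{R\in\R}|R|}.
\end{equation}

The reason for counting edges is the following observation. Its proof is already
very short, and we include it only for completeness. For the different behavior
of $f_2$, see \cite{Cu,GI}.

\begin{theorem}[{\cite[Theorem 1.2]{GI}}]\label{thC}
For decidable $\R$, computability of $f_1$ is equivalent to solvability of the
word problem for \eqref{pres}.
\end{theorem}

Most of the work in \cite{GI} goes into two upper bounds, Theorems 1.8 and 1.10
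of that article. These are the results whose proofs we simplify.

The first concerns the infinite $2$-group $\Ga$ of Grigorchuk \cite{G80}, with
the presentation found by Lysenok \cite{Ly}:
\begin{equation}\label{lys}
\Ga=\langle\,a,b,c,d\ \|\ a^2,\ b^2,\ c^2,\ d^2,\ bcd,\ \sigma^i((ad)^4),\
\sigma^i((adacac)^4),\ i\ge0\,\rangle ,
\end{equation}
where $\sigma$ is the substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$,
$d\mapsto c$.

\begin{theorem}\label{thG}
There is a constant $C$ such that the Dehn functions of \eqref{lys} satisfy
$f_j(x)\le Cx^2$ for $j=0,1,2$ and all $x\ge1$.
\end{theorem}

The bound in \cite[Theorem 1.8]{GI} is $C_1x^2\log_2x$. As in \cite{GI,Ly}, we
split a relation into two relations of half the length and reassemble it with
$\sigma$. In \cite{GI} the error made in reassembling is handled by two results
of Grigorchuk and de la Harpe \cite{GH}. One computes the kernel of the
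splitting map on a truncation of \eqref{lys}. The other says that the next
truncation is virtually a product of two free groups, so that commensurability
invariance of Dehn functions can be applied. Relators are then counted level by
level in an enlarged presentation, and the count is transferred back to
\eqref{lys}.

None of these steps is needed here. We read off from three relators that certain
conjugates of $d$ and $ada$ commute, and sort the factors of the given word. A
single inequality for the cost replaces the counting. The commutation itself is
a classical feature of $\Ga$, and it underlies the product decompositions in
\cite{GH}. The logarithm disappears when we weight the letters, by an integer
version of the weights that Bartholdi \cite{Ba} used to estimate the growth
of~$\Ga$.

\begin{theorem}\label{thL}
There is a constant $c_0>0$ such that the Dehn functions of \eqref{lys} satisfy
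$f_j(x)\ge c_0x^2$ for $j=0,1,2$ and all large $x$.
\end{theorem}

Together, Theorems \ref{thG} and \ref{thL} settle the part of
\cite[Problem 1.12]{GI} that concerns $\Ga$. The proof of Theorem \ref{thL}
adapts the familiar signed area argument for $\mathbb Z^2$. Kapovich \cite{Ka}
has recently applied that argument to infinite presentations of $\mathbb Z^2$.

For the second upper bound, let $|\A|=m\ge2$, and let $n\ge2^{48}$ be odd or
divisible by $2^9$. Fix a total order on words that refines the order by length.
Starting from the free group $B(m,n,0)=F$, put
\[
B(m,n,i)=\langle\,\A\ \|\ A_1^n,\dots,A_i^n\,\rangle ,
\]
where $A_i$ is the first word of infinite order in $B(m,n,i-1)$. By a theorem of
Ivanov \cite[Theorem B]{Iv}, all $A_i$ exist, and the union $B(m,n,\infty)$ of
these presentations defines the free Burnside group $F/F^n$.

\begin{theorem}\label{thB}
For $0\le i\le\infty$, the Dehn functions of $B(m,n,i)$ satisfy
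\[
f_0(x)\le2x^{14/9},\qquad f_1(x)\le x^{14/9},\qquad f_2(x)\le\tfrac1nx^{14/9}.
\]
\end{theorem}

Since $14/9<19/12$, this contains \cite[Theorem 1.10]{GI}. The proof in
\cite{GI} follows Storozhev's proof of a cubic bound for odd $n$
\cite[Section 28.2]{Ol}. It finds a face that is joined to the boundary by up to
eight contiguity subdiagrams. It then makes two different cuts, with separate
estimates, according to whether all eight are present. We use the same face and
the same lemmas of \cite{Iv}, but always make the same cut. Measuring every gain
and loss against the length of boundary that the subdiagrams occupy reduces the
proof to one estimate. We do not obtain the nearly linear bound conjectured in
\cite{GI}. For a related invariant of Burnside groups of odd exponent, in which
all relations up to a given length are allowed as relators, see Osin and Rybak
\cite{OR}.

\section{Proof of Theorem \ref{thC}}

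A diagram with at most $k$ edges involves only relators of length at most $2k$.
Hence such diagrams can be listed, and we can test whether a given word $W$
bounds one of them. If $f_1$ is computable, the test with $k=f_1(|W|)$ solves
the word problem. If the word problem is solvable, list the words $W\in N$ with
$|W|\le x$ and find each $L_1(W)$ by running the test for $k=0,1,\dots$. The
largest value is $f_1(x)$. \qed

\section{Proofs of Theorems \ref{thG} and \ref{thL}}

In this section $\Ga$ is the group defined by \eqref{lys}, and all implied
constants are absolute. Let $|U|_a$ be the number of letters $a^{\pm1}$ in a
word $U$. We define cost by means of the weights $\mu(R)=|R|+2|R|_a$. Replacing
a subword $U$ by a word $V$ equal to it in $\Ga$ is said to cost $\|UV^{-1}\|$.
In particular, each application of a relation from a fixed finite list costs
$O(1)$.

The letters $b,c,d$ commute in $\Ga$, and the product of any two of them is the
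third. For $y\in\{b,c,d\}$ write $\bar y=aya$. The subgroups
\[
D=\langle a,d\rangle,\qquad T=\langle c,\bar c\rangle
\]
of $\Ga$ are quotients of the dihedral group of order $8$, because $(ad)^4$ and
$\sigma((ad)^4)=(\bar cc)^4$ are relators.

We first record the effect of $\sigma$ on cost:
\begin{equation}\label{sig}
\sigma(N)\subseteq N,\qquad\|\sigma(W)\|\le\tfrac73\|W\|\quad(W\in N).
\end{equation}
It suffices to show that $\|\sigma(R)\|\le\frac73\mu(R)$ for each relator $R$.
If $R\ne a^2$, then $\sigma(R)$ is a cyclic shift of a relator, and $\sigma$
multiplies the weight of a letter by at most $7/3$. The word
$\sigma(a^2)=acaaca$ is erased by deleting $a^2$, $c^2$, $a^2$ in turn, at cost
$6+2+6=\frac73\mu(a^2)$.

Next we recall the usual splitting map. Put
\[
(b',b'')=(a,c),\qquad(c',c'')=(a,d),\qquad(d',d'')=(1,b).
\]
Let $\tau$ be the involution that interchanges the factors of $\Ga\times\Ga$.
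Define a homomorphism $\psi\colon F\to(\Ga\times\Ga)\rtimes\langle\tau\rangle$
by $\psi(a)=\tau$ and $\psi(y)=(y',y'')$ for $y\in\{b,c,d\}$. Then
$\psi(\bar y)=(y'',y')$.

\begin{lemma}\label{split}
The map $\psi$ is trivial on $N$. No letter belongs to $N$, and $|W|_a$ is even
for every $W\in N$.
\end{lemma}

\begin{proof}
The first five relators clearly map to $1$. The words $(ad)^2=\bar dd$ and
$(adacac)^2=\bar dc\bar cd\bar cc$ map to $(b,b)$ and $(b,dabad)$, whose squares
are trivial. Every remaining relator is $\sigma(U)^4$, where $U^4$ is a relator.
Checking the four letters shows that $\psi(\sigma(U))\in D\times\{U\}$, and $D$
has exponent dividing $4$. This proves the first claim.

The parity claim follows from $\psi(a)=\tau$, and so $a\notin N$. Then
$b,c\notin N$, since $b'=c'=a$, and $d\notin N$, since $d''=b$.
\end{proof}

\begin{lemma}\label{comm}
For all $t,u\in T$, the elements $tdt^{-1}$ and $u\bar du^{-1}$ commute in
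$\Ga$.
\end{lemma}

\begin{proof}
After conjugation we may take $t=1$. As $c$ commutes with $d$ and $\bar c$
commutes with $\bar d$, we may replace $u$ by $cu$ or by $u\bar c$. This leaves
$u=1$ and $u=\bar cc$. In these cases $u\bar du^{-1}=zdz$ with $z=a$ and
$z=acaca$, respectively, and the commutator equals $(dz)^4$. This is a cyclic
shift of $(ad)^4$ in the first case and of $(adacac)^4$ in the second.
\end{proof}

Call a word \emph{alternating} if it has the form $W=ay_1ay_2\cdots ay_p$ with
$p\ge0$ and $y_k\in\{b,c,d\}$. If such a word lies in $N$, then $p$ is even and
$W=\bar y_1y_2\cdots\bar y_{p-1}y_p$. Hence $\psi(W)=(W_0,W_1)$, where
\[
W_0=y_1''y_2'\cdots y_{p-1}''y_p',\qquad W_1=y_1'y_2''\cdots y_{p-1}'y_p''.
\]
By Lemma \ref{split}, $W_0,W_1\in N$.

\begin{lemma}\label{sort}
If $W\in N$ is alternating and $p=|W|_a$, then
\[
\|W\|\le\tfrac73\bigl(\|W_0\|+\|W_1\|\bigr)+O(p^2).
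\]
\end{lemma}

\begin{proof}
Write $U\approx V$ if $U$ can be turned into $V$ at cost $O(p^2)$. In
$\bar y_1y_2\cdots\bar y_{p-1}y_p$, replace every $b$ by $cd$ and every $\bar b$
by $\bar c\bar d$. The result is a word $Y\approx W$ of at most $2p$ symbols
$c,d,\bar c,\bar d$. Obtain $Y_0$ from $Y$ by deleting the symbols $d$, and
$Y_1$ from $Y$ by deleting the symbols $\bar d$. We have $\sigma(y'')=y$, while
$\sigma(b')=\sigma(c')=\bar c$ and $\sigma(d')=1$. Comparing the words syllable
by syllable gives
\begin{equation}\label{YY}
Y_1\approx\sigma(W_1),\qquad Y_0\approx a\sigma(W_0)a^{-1}.
\end{equation}
In particular $Y_0,Y_1\in N$, by \eqref{sig}.

Represent each element of $T$ by a fixed word, and $1$ by the empty word. Let
$e_1,\dots,e_r$, $r\le p$, be the symbols $d,\bar d$ of $Y$, in order. Let
$t_k\in T$ be the product of the symbols $c,\bar c$ that precede $e_k$, and let
$t\in T$ be the product of all the symbols $c,\bar c$. Move from left to right
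through $Y$, using the free equalities $ue_k=(ue_ku^{-1})u$ and the finite
multiplication table of $T$. In at most $2p$ steps we obtain
\[
Y\approx(t_1e_1t_1^{-1})\cdots(t_re_rt_r^{-1})\,t .
\]
Let $P$ be the product, in order, of the bracketed factors with $e_k=d$, and $Q$
the product of those with $e_k=\bar d$. Deleting symbols $d$ or $\bar d$ affects
neither the $t_k$ nor $t$, so the same procedure gives
\[
Y_1\approx Pt,\qquad Y_0\approx Qt .
\]
Also $Y\approx PQt$, by at most $p^2$ applications of the finitely many
relations in Lemma \ref{comm}.

Thus $PQt=Pt=Qt=1$ in $\Ga$, which forces $t=1$. So $t$ is the empty word, and
\eqref{YY} yields
\[
W\approx PQ\approx\sigma(W_1)\cdot a\sigma(W_0)a^{-1}.
\]
Now apply \eqref{sig}.
\end{proof}

\emph{Proof of Theorem \ref{thG}.}
Let $\omega(U)$ be the sum over the letters of $U$ of the values
\[
\omega(a^{\pm1})=\omega(b^{\pm1})=3,\qquad\omega(c^{\pm1})=2,\qquad
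\omega(d^{\pm1})=1 .
\]
Given $U\in N$, replace all inverse letters by positive ones. Then, working
cyclically, delete squares of letters and replace two adjacent distinct letters
among $b,c,d$ by the third, for as long as possible. None of these moves
increases $|U|_a$ or $\omega(U)$, and their total cost is $O(|U|)$. The outcome
is not a single letter, by Lemma \ref{split}. After a cyclic shift it is
therefore an alternating word $U^*\in N$, and
\begin{equation}\label{red}
\|U\|\le\|U^*\|+O(|U|),\qquad|U^*|_a\le|U|_a,\qquad\omega(U^*)\le\omega(U).
\end{equation}

Let $W\in N$ be alternating, with $p=|W|_a$. Since $|W_0|,|W_1|\le p$,
Lemma~\ref{sort} and \eqref{red} provide a constant $M$ such that
\[
\|W\|\le\tfrac73\bigl(\|W_0^*\|+\|W_1^*\|\bigr)+Mp^2 .
\]
No $y''$ equals $a$, so each of $W_0,W_1$ has at most $p/2$ letters $a$. The
syllables $ab$, $ac$, $ad$ of $W$ have $\omega$-values $6,5,4$, and they
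contribute $5,4,3$, respectively, to $\omega(W_0)+\omega(W_1)$. Hence
\[
|W_0^*|_a,\ |W_1^*|_a\le\tfrac12p,\qquad
\omega(W_0^*)+\omega(W_1^*)\le\tfrac56\omega(W).
\]
We claim that $\|W\|\le36Mp\,\omega(W)$. This is trivial for $p=0$. For $p>0$,
induction on $p$ and the inequality $p\le\omega(W)$ give
\[
\|W\|\le\tfrac73\cdot36M\cdot\tfrac12p\cdot\tfrac56\omega(W)+Mp^2
=35Mp\,\omega(W)+Mp^2\le36Mp\,\omega(W).
\]
By \eqref{red}, $\|U\|=O(|U|^2)$ for every $U\in N$, and \eqref{cost} finishes
the proof. \qed

\medskip
\emph{Proof of Theorem \ref{thL}.}
For $g\in\Ga$, let $h(g)$ be the least number of letters $b$ in a positive word
in $a,b,d$ that represents $g$. The function $h$ is constant on cosets $gD$, and
changes by at most $1$ under right multiplication by a generator. As $D$ is
finite and $\Ga$ is infinite \cite{G80,Ly}, $h$ takes every value $k\ge0$.

For a vertex $v$ of the Cayley graph of $\Ga$, write
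$\psi(v)=(v_0,v_1)\tau^\varepsilon$ with $\varepsilon\in\{0,1\}$, and put
$\xi(v)=h(v_0)$, $\eta(v)=h(v_1)$. Since every $y'$ lies in $D$, at most one of
$\xi,\eta$ changes along an edge, and by at most $1$. Consequently
\[
I(e)=\xi(e_-)\bigl(\eta(e_+)-\eta(e_-)\bigr)
\]
changes sign when the edge $e$ from $e_-$ to $e_+$ is reversed. Extend $I$
additively to paths. Its value on the boundary of a diagram is then the sum of
its values on the coherently oriented boundaries of the faces.

Consider a path with label $\sigma(U)$. If it starts at a vertex with
$\varepsilon=0$, then $v_0D$, and hence $\xi$, is constant along it. Indeed, a
block $b$, $c$ or $d$ multiplies $v_0$ by $a$ or $1$, and a block $aca$
multiplies it by $d$. Symmetrically, $\eta$ is constant if the path starts with
$\varepsilon=1$. In either case $I$ vanishes on the path if it is closed. Also,
$I$ vanishes on $a$-edges. So only faces labeled by $(ad)^4$ or $(adacac)^4$
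contribute to $I$, and each contributes at most $24^2$ in absolute value.

Take $g$ with $h(g)=k\ge1$. After multiplying $g$ on the right by an element of
$D$, we can represent it by a word $U=\prod_{l=1}^ku_lbu_l^{-1}$, where the
$u_l$ are words in $a,d$ of length at most $4$. Put $X=\sigma(U)$ and
$\bar X=aXa$. In $\Ga$ these are products of $T$-conjugates of $d$ and of
$\bar d$, respectively. By Lemma \ref{comm}, the word
$W=X\bar XX^{-1}\bar X^{-1}$, of length $O(k)$, lies in $N$.

We have $\psi(X)=(1,g)$ and $\psi(\bar X)=(g,1)$. Along the loop labeled $W$ at
the identity, $(\xi,\eta)$ therefore moves from $(0,0)$ to $(0,k)$, $(k,k)$,
$(k,0)$ and back, with $\xi$ and $\eta$ alternately constant. So $I=-k^2$ on
this loop. Every diagram $\D$ for $W$ thus has $r\ge k^2/24^2$ faces of
perimeter at least $8$, and its other faces have perimeter at least $2$. If $\D$
has $n_j$ cells of dimension $j$, then $2n_1\ge2n_2+6r$, and Euler's formula
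gives $n_0=1+n_1-n_2>3r$. Hence $n_0,n_1,n_2\ge k^2/24^2$, and the theorem
follows. \qed

\section{Proof of Theorem \ref{thB}}

Fix $i$ and take $\mu(R)=|R|$. The terms \emph{reduced diagram} and
\emph{contiguity subdiagram} have the meaning given in \cite{Iv}. Every word
that is trivial in $B(m,n,i)$ bounds a reduced disk diagram over this
presentation. We need the following facts from Ivanov's solution of the Burnside
problem. They are the same as the input to \cite[Section 4]{GI}, and we state
them with the constants recorded there. They describe the position of one face
and give no count of faces.

\begin{proposition}[{\cite[Lemmas 3.1, 5.7, 6.1, 6.2, 9.8]{Iv}}]\label{iv}
Let $\D$ be a reduced disk diagram over $B(m,n,i)$ with at least one face. Then
$|\p\D|\ge0.95n$. If $\p\D=w_1\cdots w_8$, then there are a face $\Pi$, a set
$J\subseteq\{1,\dots,8\}$, and nonoverlapping contiguity subdiagrams $\Sigma_k$
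of $\Pi$ to $w_k$, $k\in J$, with the following properties. The boundary of
$\Sigma_k$ is $r_ku_ks_kq_k$, where $u_k$ is an arc of $w_k$, $q_k$ is an arc of
$\p\Pi$, and
\[
\sum_{k\in J}|q_k|>0.99|\p\Pi|,\qquad|r_k|,|s_k|<2^{-33}|\p\Pi|,\qquad
0.95|q_k|\le|u_k|+|r_k|+|s_k| .
\]
\end{proposition}

\emph{Proof of Theorem \ref{thB}.}
All relators have length at least $n$. By \eqref{cost}, it is enough to prove
that $\|W\|\le x^{14/9}$ for $W\in N$, where $x=|W|$. We use induction on $x$.

Let $\D$ be a reduced diagram for $W$. If it has no faces, then $\|W\|=0$.
Otherwise $x>2^{47}$. Divide $\p\D$ into eight arcs of length at most $x/8+1$,
apply Proposition \ref{iv}, and put
\[
P=|\p\Pi|,\qquad u=\sum_{k\in J}|u_k|\le x,\qquad
e=\sum_{k\in J}(|r_k|+|s_k|)<2^{-29}P .
\]
Then $u\ge0.95\cdot0.99P-e>0.94P$, whence $P<1.07u$ and $e<10^{-8}u$.

Remove the interior of $\Pi$ and cut along all the paths $r_k,s_k$. What remains
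of $\D$ falls into the $\Sigma_k$ and the disk diagrams $\D_k$, $k\in J$, where
$\D_k$ fills the gap between $\Sigma_k$ and the cyclically next contiguity
subdiagram (which is $\Sigma_k$ again if $|J|=1$). Proposition \ref{iv} gives
$|\p\Sigma_k|\le2.053(|u_k|+|r_k|+|s_k|)$, and therefore
\begin{equation}\label{small}
|\p\Sigma_k|<0.26x,\qquad\sum_{k\in J}|\p\Sigma_k|<2.06u .
\end{equation}
The gaps are bounded by the cuts and by the unoccupied parts of $\p\D$ and
$\p\Pi$, so
\begin{equation}\label{gaps}
\sum_{k\in J}|\p\D_k|\le(x-u)+0.01P+e<x-0.98u .
\end{equation}

Every piece thus has perimeter less than $x$, and the induction hypothesis
applies to its boundary label. In $F$, the word $W$ is a product of conjugates
of these labels and the label of $\Pi$, up to inversion. Using \eqref{small} and
\eqref{gaps}, we obtain
\begin{align*}
\|W\|&\le P+\sum_{k\in J}|\p\Sigma_k|^{14/9}+\sum_{k\in J}|\p\D_k|^{14/9}\\
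&\le1.07u+(0.26x)^{5/9}\cdot2.06u+x^{5/9}(x-0.98u)\\
&\le x^{14/9}+(0.001+0.9785-0.98)\,x^{5/9}u\ <\ x^{14/9}.
\end{align*}
The last line uses $1.07<0.001x^{5/9}$ and $0.26^{5/9}<0.475$. The latter holds
because $0.26^5<0.0012<0.475^9$. \qed

\end{document}
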